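\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}

\title{Black holes are enclosed by trapped light:\\ a non-perturbative theorem on photon regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claudel, Virbhadra and Ellis proved, under an energy condition, that a static spherically symmetric black hole is surrounded by a photon sphere. We show that no spatial symmetry is needed for a black hole to be surrounded by bound light. In a stationary, asymptotically flat black hole exterior with non-degenerate horizons, every path from a horizon to infinity, or to another horizon, meets a bound null geodesic. For a simply connected exterior with $n\ge3$ space dimensions and $k$ horizons, the bound null geodesics form a set of covering dimension at least $2n-3$, whose cohomology in that degree has rank at least $k^2$. The Kerr metric attains both bounds. We use no field equations and allow ergoregions. The results follow from a theorem on light-convex regions, in which the metric may also depend on time.
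\end{abstract}

\noindent\textit{Keywords:} photon region, trapped null geodesics, cohomology of invariant sets, Wa\.zewski principle.

\noindent\textit{MSC 2020:} 83C57, 37B30, 53C50.

\section{Introduction}

This paper gives a topological proof that a black hole is enclosed by light rays which neither fall in nor escape. We first describe the problem and what is known about it.

In the Schwarzschild spacetime of mass $\mu$, a null geodesic tangent to the sphere of radius $3\mu$ stays on that sphere forever. For a subextremal Kerr black hole the sphere thickens to the \emph{photon region}, the set of points visited by bound null geodesics \cite{Teo}. This region still separates the horizon from infinity. The bound geodesics themselves form a three-dimensional manifold, namely $SO(3)$ \cite{CJ,Dy}. They determine the edge of the shadow of the black hole and govern the decay of high-frequency waves. Their description rests on the integrability of the geodesic equations, which is lost for a general metric. One is therefore led to ask whether \emph{every} black hole in equilibrium is enclosed by its photon region, and how large the set of bound geodesics must be.

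The known answers are of two kinds. The first kind uses symmetry. Claudel, Virbhadra and Ellis \cite{CVE} obtained an enclosing photon sphere in the static, spherically symmetric case; see also \cite{CE}. Cunha and Herdeiro \cite{CH} asked whether a general equilibrium black hole must have light rings. For circular axisymmetric metrics they found one for each sense of rotation, and they pointed to non-circular metrics as a possible way around their theorem. Extensions under related symmetry assumptions appear in \cite{GG,CHN,PK}. Outside spherical symmetry these theorems produce individual orbits, as does the variational theory of periodic light rays \cite{BJ}. The second kind uses normal hyperbolicity. It recovers the whole trapped set, but only for metrics close or asymptotic to the Kerr family \cite{WZ,Dy,Hi}.

We answer the question for black holes with non-degenerate horizons, assuming neither spatial symmetry nor closeness to a known solution. The photon region always separates each horizon from infinity and from the other horizons. Under a mild condition on the topology of the exterior, the set of bound geodesics has at least the dimension that it has for the Kerr metric, and it has non-zero cohomology in that degree. We also show that it carries the cohomology ring of the exterior whenever the Euler characteristic of the exterior vanishes in the coefficient field.

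It is folklore that some rays are trapped \emph{to the future}, because captured and escaping rays form disjoint open sets. The difficulty is to find rays trapped in both time directions, and to find them over every path leading away from the horizon. Our starting point is Wa\.zewski's principle \cite{Wa,Co}, which determines the homotopy types of the sets of rays with a given fate. The enclosure theorem then comes from the homology class of the celestial sphere. The dimension bound comes from loops, built out of ingoing and outgoing rays, that link the trapped set. For the statement on the cohomology ring we use a technique of Floer \cite{Fl1,Fl2}, also employed for maps by Sp\'olnik and Capi\'nski \cite{SC}: a class that vanishes on an isolated invariant set vanishes near it, and so acts trivially on the Conley index.

In Section~\ref{sec:main} we state the results and discuss their sharpness. Section~\ref{sec:prelim} lists the standard facts that we need. In Section~\ref{sec:exit} we study the rays that leave a light-convex region. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} contains concluding remarks.

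\section{Statement of the main results}\label{sec:main}

Let $N$ be a compact connected smooth manifold of dimension $n\ge3$, with boundary components $S_1,\dots,S_m$, $m\geq1$. Fix a smooth function $\rho\ge0$ on $N$ that vanishes exactly on $\partial N$, with $d\rho\ne0$ there. Put
\[
M=\R\times N,\qquad W_j=\R\times S_j,
\]
and let $t$ be the first coordinate. We call $W_1,\dots,W_m$ the \emph{walls}.

\begin{definition}\label{def:convex}
Let $g$ be a smooth Lorentzian metric on $M$, of signature $(-,+,\dots,+)$. We say that $(M,g)$ is a \emph{light-convex region} if
\begin{itemize}
\item[1)] the slices $\{t\}\times N$ are spacelike;
\item[2)] the walls are timelike;
\item[3)] $\Hess\rho\,(v,v)<0$ for every null vector $v\neq0$ tangent to a wall.
\end{itemize}
The future is the direction of increasing $t$. The walls \emph{communicate} if for all $i\ne j$ there is a future directed causal curve in $M$ from $W_i$ to $W_j$.
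\end{definition}

Condition 3) is the strict form of light-convexity (see \cite{CGS}). It says that a light ray which grazes a wall bends away from $M$. The metric may depend on $t$, and $\partial_t$ need not be timelike.

By a \emph{ray} we mean a null geodesic parametrized by $t$. The phase space of rays is
\[
\cP=\{v\in TM\mid g(v,v)=0,\ dt(v)=1\},
\]
with projection $\pi:\cP\to M$. Let $U^+$ (respectively $U^-$) be the set of $v\in\cP$ whose ray leaves $M$ in the future (respectively in the past). We define
\[
\cK=\cP\setminus(U^+\cup U^-),\qquad
\cK^u=\cK\cap\operatorname{cl}U^+\cap\operatorname{cl}U^-.
\]
Thus $\cK$ consists of the \emph{trapped} rays, which stay in $M$ for all $t\in\R$. Its subset $\cK^u$ consists of the \emph{unstable} ones, which can be freed in either time direction by an arbitrarily small push. We write $K_t$ and $K^u_t$ for the parts of these sets lying over $\{t\}\times N$. Below, $\F$ is a field and $H^*$ is Alexander--Spanier cohomology.

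\begin{theorem}\label{thm:region}
Let $(M,g)$ be a light-convex region and let $t\in\R$.
\begin{itemize}
\item[(a)] Every path in $M$ joining two different walls meets $\pi(\cK)$.
\item[(b)] Assume that the walls communicate and that $H_1(\partial N;\F)\to H_1(N;\F)$ is onto. Then both $H^{2n-3}(K_t;\F)$ and $H^{2n-3}(K^u_t;\F)$ have dimension at least $(m-1)^2$.
\item[(c)] Assume that $N$ is $\F$-orientable and that $\chi(N)=0$ in $\F$. Then the homomorphism $\pi^*:H^*(N;\F)\to H^*(K_t;\F)$ is injective.
\end{itemize}
\end{theorem}

We now turn to black holes. For these no convexity has to be assumed.

\begin{definition}\label{def:bh}
Let $\Sigma$ be a connected smooth manifold of dimension $n\ge3$, with compact boundary components $\Sigma_1,\dots,\Sigma_k$, $k\ge1$. Assume that the complement of a compact subset of $\Sigma$ is identified with $\{x\in\R^n\mid |x|>R_0\}$. A \emph{stationary black hole exterior} is $\R\times\Sigma$ with a smooth Lorentzian metric $g$ such that
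\begin{itemize}
\item[1)] $\partial_t$ is a Killing field and the slices $\{t\}\times\Sigma$ are spacelike;
\item[2)] in the coordinates $(t,x)$, the metric tends to the Minkowski metric and $|x|\,|\partial g|\to0$ as $|x|\to\infty$;
\item[3)] each $\cH_j=\R\times\Sigma_j$ is a non-degenerate Killing horizon: near $\cH_j$ there is a nowhere vanishing Killing field $\xi$ commuting with $\partial_t$, such that $r:=-g(\xi,\xi)$ is zero on $\cH_j$, positive off $\cH_j$, and
\begin{equation}\label{eq:kappa}
\nabla r=2\kappa\,\xi\quad\text{on }\cH_j
\end{equation}
for a constant $\kappa=\kappa_j\ne0$;
\item[4)] from every interior point there start a future directed and a past directed causal curve which stay in the interior and along which $|x|\to\infty$.
\end{itemize}
\end{definition}

Condition 4) says that the interior of $\R\times\Sigma$ is the domain of outer communications. The subextremal Kerr metrics in ingoing Kerr--Schild coordinates are examples.

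A ray is \emph{bound} if it is defined for all $t$ and its projection to $\Sigma$ stays in a compact subset of the interior. Let $K$ be the set of tangent vectors of bound rays at $t=0$. The \emph{photon region} is $\pi(K)\subset\Sigma$. By stationarity it is the set of all points visited by bound rays.

\begin{theorem}\label{thm:bh}
For every stationary black hole exterior the set $K$ is compact, and the following hold.
\begin{itemize}
\item[(a)] The photon region meets every path in $\Sigma$ that leads from some $\Sigma_i$ to infinity or to some $\Sigma_j$ with $j\ne i$.
\item[(b)] If $H_1(\partial\Sigma;\F)\to H_1(\Sigma;\F)$ is onto, then $\dim_\F H^{2n-3}(K;\F)\ge k^2$. In particular, the covering dimension of $K$ is at least $2n-3$.
\item[(c)] If $\Sigma$ is $\F$-orientable and $\chi(\Sigma)=0$ in $\F$, then $\pi^*:H^*(\Sigma;\F)\to H^*(K;\F)$ is injective.
\end{itemize}
\end{theorem}

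Both theorems are proved in Section~\ref{sec:proof}. We first comment on the hypotheses.

\begin{remark}
The assumption in Theorem~\ref{thm:bh}(b) holds if $\Sigma$ is simply connected. Under the null energy condition this is a consequence of topological censorship \cite{CW}. By the Mayer--Vietoris sequence it also holds if $\Sigma$ is obtained from $\R^n$ by removing bounded smooth domains of any shape.
\end{remark}

\begin{remark}
We will find a light-convex region $M$ inside every stationary black hole exterior. Conditions 2) and 3) of Definition~\ref{def:convex} involve only the $1$-jet of the metric along the walls, and they are open. Hence Theorem~\ref{thm:region} applies after any time-dependent change of the metric that keeps the slices spacelike and is uniformly $C^1$-small at the walls. Between the walls the change may be arbitrarily large.
\end{remark}

The basic case is $n=3$, $k=1$, with $\Sigma$ the complement of a ball. Here $\chi(\Sigma)=2$, and we obtain
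\[
H^2(K;\Z_2)\ne0,\qquad H^3(K;\F)\ne0\ \text{ for every }\F,\qquad \dim K\ge3 .
\]
For the Kerr metric $K\cong SO(3)$ \cite{CJ}, so both bounds in (b) are attained. Since $H^2(SO(3);\F)=0$ unless $\F$ has characteristic two, the same example shows that the condition on the Euler characteristic in (c) cannot be dropped.

\section{Preliminaries}\label{sec:prelim}

The facts collected in this section are standard.

\subsection{Notations}

We write $H_*$ for singular homology. On manifolds, Alexander--Spanier cohomology agrees with singular cohomology. Given a light-convex region, we extend $g$ and $\rho$ to an open neighborhood of $M$ in a larger manifold, so that the slices stay spacelike and $\rho<0$ outside $M$. Rays then define a smooth local flow $\varphi_s$, which advances $t$ by $s$. The part of $\cP$ over a compact time interval is compact, so an orbit can be continued as long as it stays in $\cP$.

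Every $v\in\cP$ is a positive multiple of $\nu+e$, where $\nu$ is the future unit normal of the slice and $e$ is a unit vector tangent to the slice. The factor does not depend on $e$. This identifies $\cP$ with $\R\times SN$, where $SN$ is the tangent sphere bundle of $N$. In particular, $\cP$ is an orientable $2n$-manifold with boundary, and $\pi_*:H_1(\cP)\to H_1(M)$ is an isomorphism because $n\ge3$. We define
\[
E^\pm_j=\{v\in\pi^{-1}(W_j)\mid \pm d\rho(v)\le0\},\qquad E^\pm=E^\pm_1\cup\dots\cup E^\pm_m .
\]
On a fiber over a wall, $d\rho(v)$ is an affine function of $e$. It takes both signs, since the wall is timelike. Therefore $\pi:E_j^\pm\to W_j$ is a bundle of closed spherical caps, and hence a homotopy equivalence. The caps of $E^+$ are centered at the outward unit normal of $\partial N$.

\subsection{Topology}

We use the following results.
\begin{itemize}
\item[(T1)] \emph{Tautness} \cite[Section 6.6]{Sp}. A cohomology class of a manifold that vanishes on a closed subset vanishes on an open neighborhood of that subset.
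\item[(T2)] \emph{Alexander duality} \cite[Section 6.9]{Sp}. If $Y$ is a closed subset of an orientable $d$-manifold $X$ and $Y\cap\partial X=\emptyset$, then $H_q(X,X\setminus Y)\cong H_c^{d-q}(Y)$. Here $H_c^*$ denotes cohomology with compact supports.
\item[(T3)] \emph{Lefschetz duality} \cite[Theorem 3.43]{Ha}. Let $X$ be a compact orientable $d$-manifold whose boundary is the union of two compact $(d-1)$-manifolds $A^+$, $A^-$ with $\partial A^\pm=A^+\cap A^-$. Then the cap product with $[X]$ is an isomorphism $H^q(X,A^-)\to H_{d-q}(X,A^+)$.
\item[(T4)] \emph{Separation} \cite[Chapter I, (9.3)]{Wh}. Let $A_0,A_1$ be closed subsets of a compact metric space $X$. If no connected subset of $X$ meets both, then $X$ is a disjoint union of compact sets $X_0\supset A_0$ and $X_1\supset A_1$.
\end{itemize}
Finally, a compact metric space with non-zero cohomology in degree $d$ has covering dimension at least $d$. This follows from the agreement of Alexander--Spanier and \v Cech cohomology.

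\subsection{Causality}

Causal curves are locally Lipschitz, and we parametrize them by $t$. We need two facts; see \cite[Section 2]{Mi}.
\begin{itemize}
\item[(C1)] Causal curves contained in a compact set are uniformly Lipschitz, and a uniform limit of causal curves is causal.
\item[(C2)] Let $\gamma$ be a future directed causal curve from $p$ to $q$ that is not a ray, and let $O$ be an open set containing $\gamma$. Then $q$, and every point close enough to $q$, can be reached from $p$ by a future directed timelike curve in $O$.
\end{itemize}

\section{Rays that leave a light-convex region}\label{sec:exit}

Throughout this section $(M,g)$ is a light-convex region. Let $U^+_j$ (respectively $U_j^-$) be the set of vectors whose ray first leaves $M$ through $W_j$ in the future (respectively in the past). Thus $U^\pm$ is the disjoint union of the sets $U_j^\pm$. Our first lemma is Wa\.zewski's principle in the present setting.

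\begin{lemma}\label{lem:waz}
Each $U_j^\pm$ is open in $\cP$ and deformation retracts onto $E_j^\pm$. The sets $\cK$ and $\cK^u$ are closed, invariant and disjoint from $\partial\cP$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is symmetric. If $v\in E^+$, then $\rho<0$ along the ray of $v$ for small positive times. This is clear if $d\rho(v)<0$, and it follows from condition 3) of Definition~\ref{def:convex} if $d\rho(v)=0$. If $v\in\cP\setminus E^+$, then $\rho>0$ for small positive times. Hence the exit time
\[
\tau(v)=\sup\{s\ge0\mid \varphi_{[0,s]}(v)\subset\cP\}\in[0,\infty]
\]
is the first time at which the orbit of $v$ meets $E^+$.

Since $E^+$ is closed, $\tau$ is lower semicontinuous. If $\tau(v)<\infty$, then $\varphi_{\tau(v)+\delta}(v)\notin\cP$ for each small $\delta>0$. This persists for vectors near $v$, so $\tau$ is upper semicontinuous. Thus $U^+=\{\tau<\infty\}$ is open and
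\[
(s,v)\mapsto\varphi_{s\tau(v)}(v),\qquad s\in[0,1],
\]
is a deformation retraction of $U^+$ onto $E^+$. The set $U_j^+$ is the preimage of the component $E^+_j$ under the retraction. This proves the first claim.

We have $\partial\cP=E^+\cup E^-\subset U^+\cup U^-$, so the closed invariant set $\cK$ misses $\partial\cP$. For $v\in\cK$ and $s\in\R$, the orbits of all vectors near $v$ stay in the interior of $\cP$ between the times $0$ and $s$. So near $v$ the map $\varphi_s$ preserves membership in $U^\pm$, and $\cK^u$ is invariant as well.
\end{proof}

The next lemma shows that the fastest signal never needs to travel along a wall.

\begin{lemma}\label{lem:fast}
Let $S$ be either a component of $\partial N$ or a compact subset of the interior of $N$, and let $p\in M\setminus(\R\times S)$. If some future directed causal curve in $M$ leads from $p$ to $\R\times S$, then so does some ray in $M$.
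\end{lemma}

\begin{proof}
By (C1) there is a causal curve $\gamma:[t_0,t_1]\to M$ from $p$ to $\R\times S$ with the least possible arrival time $t_1$. Write $\gamma(t_1)=(t_1,x)$. For $t<t_1$ close to $t_1$, the point $\gamma(t)$ lies on no wall. Let $t_*$ be the last time in $[t_0,t_1)$ at which $\gamma$ meets a wall, and put $t_*=t_0$ if there is no such time. We claim that
\begin{equation}\label{eq:notimelike}
\text{if $t_0\le a<b$ and $t_*<b<t_1$, then no timelike curve in $M$ joins $\gamma(a)$ to $\gamma(b)$.}
\end{equation}

Suppose that $\sigma$ is such a curve. Take a short final arc of $\sigma$, starting at a point $z$ and avoiding the walls, and follow it by $\gamma|_{[b,t_1]}$. The resulting causal curve is not a ray. It has an open neighborhood $O$ that meets no wall, except possibly $\R\times S$. By (C2) there is a timelike curve in $O$ from $z$ to $(t_1-\delta,x)$ for some $\delta>0$. This curve stays in $M$ until it first meets $\R\times S$. Preceding it by the appropriate parts of $\gamma$ and $\sigma$, we contradict the minimality of $t_1$. This proves \eqref{eq:notimelike}.

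By \eqref{eq:notimelike} and (C2), applied in the interior of $M$, the curve $\gamma|_{[t_*,t_1]}$ is a ray. It remains to show that $t_*=t_0$.

Assume that $t_*>t_0$ and let $v_+$ be the initial vector of this ray. The ray enters $M$, so $v_+\notin E^+$, that is, $d\rho(v_+)>0$. Near $\gamma(t_*)$ choose coordinates that include $t$ and $\rho$. Along some sequence $s\to0^+$, the quotients $(\gamma(t_*)-\gamma(t_*-s))/s$ converge to a causal vector $v_-$ with $dt(v_-)=1$ and $d\rho(v_-)\le0$. The future causal vectors $v_-$ and $v_+$ are not proportional, so $v_-+v_+$ is timelike. Hence, for small $s$ in our sequence, the coordinate segment from $\gamma(t_*-s)$ to $\gamma(t_*+s)$ is timelike. It lies in the half-space $\{\rho\ge0\}$, which contradicts \eqref{eq:notimelike}.
\end{proof}

\begin{lemma}\label{lem:transit}
If the walls communicate, then $U_i^-\cap U_j^+\ne\emptyset$ for all $i$ and $j$.
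\end{lemma}

\begin{proof}
A vector of $\cP$ tangent to $W_j$ lies in $E_j^-\cap E_j^+$, which settles the case $i=j$. For $i\ne j$, Lemma~\ref{lem:fast} gives a ray in $M$ from $W_i$ to $W_j$. Its initial vector lies in $E_i^-$ and its final vector lies in $E_j^+$. Hence its initial vector belongs to $U_i^-\cap U_j^+$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first outline the argument. For part (a) of Theorem~\ref{thm:region}, we show that over any path between two walls there is a connected family of future-trapped rays reaching both ends. The rays at the two ends have different pasts, so some member of the family is also trapped to the past. For part (b), the rays of Lemma~\ref{lem:transit} give loops in $\cP\setminus\cK$ that link $\cK$. For part (c), we multiply a class vanishing on $K_t$ by classes vanishing on $U^+$ and on $U^-$. Finally, we deduce Theorem~\ref{thm:bh} by constructing walls near the horizons and near infinity.

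\subsection{Light-convex regions}

\begin{lemma}\label{lem:sky}
Assume that $m\ge2$, and let $\sigma\in H_{n-1}(\cP;\Z_2)$ be the class of a fiber of $\pi$. Then for no $l$ does $\sigma$ lie in the image of $H_{n-1}(U_l^+;\Z_2)$.
\end{lemma}

\begin{proof}
We use coefficients in $\Z_2$. In the Gysin sequence
\[
H_n(M)\to H_0(M)\to H_{n-1}(\cP)
\]
the second map sends the class of a point to $\sigma$. We have $H_n(M)=0$ because $\partial N\ne\emptyset$, and so $\sigma\ne0$. On the other hand, $\pi_*\sigma=0$.

By Lefschetz duality, $H_n(N,S_l)\cong H^0(N,\partial N\setminus S_l)$. This group is zero, since $m\ge2$ and $N$ is connected. So $H_{n-1}(W_l)\to H_{n-1}(M)$ is injective. By Lemma~\ref{lem:waz}, the composition
\[
H_{n-1}(U_l^+)\to H_{n-1}(\cP)\xrightarrow{\ \pi_*\ }H_{n-1}(M)
\]
is then injective too. A preimage of $\sigma$ would be a non-zero element of its kernel.
\end{proof}

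\begin{proof}[Proof of Theorem~\ref{thm:region}(a)]
Let $c:[0,1]\to M$ be a path with $c(0)\in W_i$ and $c(1)\in W_j$, where $i\ne j$. Identify the pullback $c^*\cP$ with $C=[0,1]\times S^{n-1}$, and let $\iota:C\to\cP$ be the natural map. Denote the two ends of $C$ by $C_0$ and $C_1$, and consider the compact set
\[
X=C\setminus\iota^{-1}(U^+).
\]

We claim that some connected subset of $X$ meets both ends. If not, (T4) splits $X$ into disjoint compact sets $X_0\supset X\cap C_0$ and $X_1\supset X\cap C_1$. Choose a smooth function $h$ on $C$ equal to $0$ on $C_0\cup X_0$ and to $1$ on $C_1\cup X_1$. Let $Z=h^{-1}(y)$ for a regular value $y\in(0,1)$. Then $Z$ is a closed hypersurface disjoint from $X$, and $C_0\cup Z$ is the boundary of $\{h\le y\}$. So $Z$ represents the generator of $H_{n-1}(C;\Z_2)=\Z_2$, and therefore so does one of its components $Z'$. The connected set $\iota(Z')\subset U^+$ lies in a single $U_l^+$, and $\iota_*[Z']=\sigma$. This contradicts Lemma~\ref{lem:sky}.

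Let $Q\subset X$ be a connected set containing points $q_0\in C_0$ and $q_1\in C_1$. The vector $\iota(q_0)$ lies over $W_i$ but not in $E_i^+$, so it lies in $E^-_i\subset U_i^-$. In the same way $\iota(q_1)\in U_j^-$. The sets $U^-_1,\dots,U^-_m$ are open and disjoint, so they cannot cover the connected set $\iota(Q)$. Any vector in $\iota(Q)\setminus U^-$ belongs to $\cK$ and lies over a point of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}(b)]
We use coefficients in $\F$. By Lemma~\ref{lem:transit} we can pick points $z_{ij}\in U_i^-\cap U_j^+$. They lie in pairwise different components of $U^-\cap U^+$. Hence the $(m-1)^2$ classes
\[
w_{ij}=[z_{ij}]-[z_{im}]-[z_{mj}]+[z_{mm}]\in H_0(U^-\cap U^+),\qquad 1\le i,j<m,
\]
are linearly independent. Each $U_l^\pm$ is path connected by Lemma~\ref{lem:waz}, so $w_{ij}$ vanishes in $H_0(U^-)$ and in $H_0(U^+)$. The Mayer--Vietoris sequence of $\cP\setminus\cK=U^-\cup U^+$ now gives classes $y_{ij}\in H_1(\cP\setminus\cK)$ with $\Delta y_{ij}=w_{ij}$, where $\Delta$ is the connecting homomorphism.

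By Lemma~\ref{lem:waz}, the map $H_1(U^+)\to H_1(\cP)$ can be identified with $H_1(\partial N)\to H_1(N)$, which is onto. Classes coming from $H_1(U^+)$ are annihilated by $\Delta$. After subtracting such classes, we may assume that each $y_{ij}$ vanishes in $H_1(\cP)$. Then $y_{ij}$ comes from $H_2(\cP,\cP\setminus\cK)$, so the composition
\begin{equation}\label{eq:rank}
H_2(\cP,\cP\setminus\cK)\to H_1(\cP\setminus\cK)\xrightarrow{\ \Delta\ }H_0(U^-\cap U^+)
\end{equation}
has rank at least $(m-1)^2$.

To treat $\cK^u$, put $V^\pm=U^\pm\cup(\cP\setminus\operatorname{cl}U^\pm)$. These sets are open and $V^-\cup V^+=\cP\setminus\cK^u$. The set $U^-\cap U^+$ is open and closed in $V^-\cap V^+$, so the $w_{ij}$ remain independent in $H_0(V^-\cap V^+)$. By naturality, the analogue of \eqref{eq:rank} for $\cK^u$ and $V^\pm$ also has rank at least $(m-1)^2$.

Finally, the flow identifies $\cK$ with $\R\times K_t$, where $K_t$ is compact. By (T2),
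\[
H_2(\cP,\cP\setminus\cK)\cong H_c^{2n-2}(\R\times K_t)\cong H^{2n-3}(K_t).
\]
The same holds for $\cK^u$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}(c)]
We use coefficients in $\F$. Let $P\cong SN$ be the part of $\cP$ over $\{t\}\times N$, and put $A^\pm=E^\pm\cap P$ and $B^\pm=U^\pm\cap P$. The triple $(P,A^+,A^-)$ satisfies the assumptions of (T3). By Lemma~\ref{lem:waz}, the restriction $H^*(\cP,U^\pm)\to H^*(P,A^\pm)$ is an isomorphism. It factors through $H^*(P,B^\pm)$, so
\begin{equation}\label{eq:onto}
H^*(P,B^\pm)\to H^*(P,A^\pm)\quad\text{is onto.}
\end{equation}

We next construct a class $\zeta\in H_n(P,A^+)$ with $\pi_*\zeta=[N]\in H_n(N,\partial N)$. Take a vector field on $N$ that equals the outward unit normal on $\partial N$ and whose zeros all lie inside a closed ball $D$ in the interior of $N$. Its normalization is a section $s$ of $P$ over $N\setminus\operatorname{int}D$, with $s(\partial N)\subset A^+$. By the Poincar\'e--Hopf theorem, $s|_{\partial D}$ represents $\pm\chi(N)$ times the generator of $H_{n-1}(\pi^{-1}(D))$. By assumption this is zero. So we can close up the chain $s(N\setminus\operatorname{int}D)$ by a chain in $\pi^{-1}(D)$, and obtain a class $\zeta\in H_n(P,A^+)$. Its projection has local degree one at interior points outside $D$, and therefore equals $[N]$.

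Let $0\ne\beta\in H^q(N)$. By duality there is $\alpha\in H^{n-q}(N,\partial N)$ with $\langle\beta\smile\alpha,[N]\rangle\ne0$. Put $a=\pi^*\alpha\in H^{n-q}(P,A^+)$, and let $b\in H^{n-1}(P,A^-)$ be the class dual to $\zeta$ under (T3). Then
\begin{equation}\label{eq:triple}
\langle\pi^*\beta\smile a\smile b,[P]\rangle
=\pm\langle\pi^*\beta\smile a,\zeta\rangle
=\pm\langle\beta\smile\alpha,[N]\rangle\ne0 .
\end{equation}

Suppose that $\pi^*\beta$ vanishes on $K_t$. By (T1) it comes from $H^*(P,O)$ for some open set $O\supset K_t$. By \eqref{eq:onto}, the classes $a$ and $b$ come from $H^*(P,B^+)$ and $H^*(P,B^-)$. Hence the product in \eqref{eq:triple} comes from
\[
H^*(P,O\cup B^+\cup B^-)=H^*(P,P)=0,
\]
which is a contradiction.
\end{proof}

\subsection{Black holes}

We now fix a stationary black hole exterior. Both parts of the next lemma are of a familiar type: the first is a form of the red-shift effect (compare \cite{DR}), and for the second see also \cite{CGS}. We include a proof, since we need the first part without axial symmetry.

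\begin{lemma}\label{lem:walls}
There are $\varepsilon>0$ and $R>R_0$ with the following properties.
\begin{itemize}
\item[(i)] Near each horizon, every level set $\{r=\delta\}$ with $0<\delta\le\varepsilon$ is timelike, and $\Hess r\,(v,v)<0$ for all null $v\ne0$ tangent to it.
\item[(ii)] Every level set $\{|x|=R'\}$ with $R'\ge R$ is timelike, and $\Hess(|x|^2)(v,v)>0$ for all null $v\ne0$ tangent to it.
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), let $v$ be null with $dt(v)=1$. By condition 2) of Definition~\ref{def:bh},
\[
\Hess(|x|^2)(v,v)=2\sum_i(v^i)^2-2\sum_i x^i\,\Gamma^i(v,v)=2+o(1)\qquad\text{as }|x|\to\infty,
\]
where $\Gamma^i$ are the Christoffel symbols. The same condition shows that $d|x|$ is spacelike for large $|x|$.

For (i), fix a horizon $\cH$. The function $r$ does not depend on $t$, and $dr\ne0$ on $\cH$ by \eqref{eq:kappa}. Put $Y=\nabla r$ and $F=g(Y,Y)=Y(r)$, so that
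\begin{equation}\label{eq:hess}
\Hess r\,(Y,\cdot)=\tfrac12\,dF .
\end{equation}
On $\cH$ the field $Y=2\kappa\xi$ is null and tangent to $\cH$. The Killing equation gives $\nabla_\xi\xi=\frac12\nabla r$, and hence $\nabla_YY=2\kappa^2Y$ on $\cH$. By \eqref{eq:hess}, this means that $dF=4\kappa^2dr$ on $\cH$. Therefore
\begin{equation}\label{eq:F}
F=4\kappa^2r+r^2h
\end{equation}
for a smooth function $h$ independent of $t$. In particular, the level sets of $r$ are timelike for small $r>0$.

For $V,V'$ tangent to $\cH$ we have $\Hess r\,(V,V')=2\kappa\,g(\nabla_V\xi,V')$. The left side is symmetric and the right side is antisymmetric, so both vanish. It follows that near $\cH$
\[
\Hess r\,|_{\ker dr}=r\,B,
\]
where $B$ is a smooth, $t$-independent field of bilinear forms on $\ker dr$.

Choose a $t$-independent vector field $Z$ with $Z(r)=1$, and put $X=Y-FZ$. Then $X\in\ker dr$, and $X=Y$ on $\cH$. From \eqref{eq:F} we get $Y(F)=16\kappa^4r+O(r^2)$ and $Z(F)=4\kappa^2+O(r)$. Using \eqref{eq:hess}, we compute
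\[
\Hess r\,(X,X)=\tfrac12Y(F)-F\,Z(F)+F^2\Hess r\,(Z,Z)=-8\kappa^4r+O(r^2).
\]
Thus $B(Y,Y)=-8\kappa^4<0$ on $\cH$.

Consider the null vectors $v$ over the slice $t=0$ that are tangent to $\{r=\delta\}$ and satisfy $dt(v)=1$. They lie in a compact set independent of $\delta$. As $\delta\to0$ they accumulate only at null vectors tangent to $\cH$, and these are non-zero multiples of $Y$. So $B(v,v)<0$ for all of them once $\delta$ is small. By stationarity this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bh}]
Take $\varepsilon$ and $R$ as in Lemma~\ref{lem:walls}. We may assume that the sets $\{r\le\varepsilon\}$ are disjoint collars of $\Sigma_1,\dots,\Sigma_k$, that they miss $\{|x|\ge R\}$, and that $\partial_t$ is timelike for $|x|\ge R$. Let $N$ be obtained from $\Sigma$ by removing the sets $\{r<\varepsilon\}$ and $\{|x|>R\}$. Then $N$ is a deformation retract of $\Sigma$, and $M=\R\times N$ is a light-convex region with $m=k+1$ walls. Lemma~\ref{lem:walls} also gives the following statement:
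\begin{equation}\label{eq:noturn}
\parbox{0.8\textwidth}{along a ray, $r$ has no local minimum with value in $(0,\varepsilon]$, and $|x|$ has no local maximum with value at least $R$.}
\end{equation}

We claim that $K=K_0$. A ray trapped in $M$ is clearly bound. Conversely, consider a bound ray. Modulo time translations, the closure of its orbit in phase space is a compact invariant set lying over the interior of $\Sigma$. If this set did not lie over $N$, then on it $r$ would attain a minimum less than $\varepsilon$, or $|x|$ would attain a maximum greater than $R$. The ray through such a point would violate \eqref{eq:noturn}. This proves the claim, and in particular $K$ is compact.

A path as in (a) contains a subpath in $N$ joining two different components of $\partial N$. So (a) and (c) follow from the corresponding parts of Theorem~\ref{thm:region}.

For (b), the homological assumption on $\Sigma$ implies the one on $N$, and it remains to check that the walls communicate. Let $i\ne j$. By condition 4) of Definition~\ref{def:bh}, there are future directed causal curves from $W_i$ to $\{|x|>R\}$ and from $\{|x|>R\}$ to $W_j$. The region $\{|x|>R\}$ is connected and $\partial_t$ is timelike there. After translating the second curve far enough to the future, we can therefore join the two by a timelike curve. We obtain a causal curve from a point $p\in W_i$ to $W_j$ in the interior of $\R\times\Sigma$.

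This curve lies in a larger light-convex region $\R\times N'$, defined by some $\varepsilon'<\varepsilon$ and $R'>R$. Lemma~\ref{lem:fast}, applied in that region with $S=S_j$, gives a ray from $p$ to $W_j$. Both of its endpoints lie in $M$, so by \eqref{eq:noturn} the whole ray lies in $M$. Hence the walls communicate, and Theorem~\ref{thm:region}(b) yields
\[
\dim_\F H^{2n-3}(K;\F)\ge(m-1)^2=k^2 .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that every stationary, asymptotically flat black hole with non-degenerate horizons is enclosed by its photon region. We have also bounded from below the dimension and the cohomology of its set of bound rays, and these bounds are attained by the Kerr metric. The proofs use only the behaviour of light near the horizons and near infinity, together with the causal structure of the exterior.

The theorems make no claim about periodic rays. Theorem~\ref{thm:bh} does not cover extremal horizons or anti-de Sitter ends, where Lemma~\ref{lem:walls} does not apply. Theorem~\ref{thm:region} allows time dependence, but not a change of topology such as a merger. We also do not know whether the bound $k^2$ is attained for $k\ge2$.

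\end{document}
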